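\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title[Mean-field limit of scattering states]{The mean-field limit of scattering states for cold Coulomb and Newtonian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

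\begin{document}

\begin{abstract}
We compare $N$ point particles in three dimensions, interacting through the exact inverse square force, with an expanding cold solution of the Vlasov-Poisson system. For repulsion of any strength and independent initial positions, we prove that the mean-field limit is uniform in time and that the modified wave operators converge, with error $O(N^{-1/3}\log N)$ for a typical particle. Thus the limits $N\to\infty$ and $t\to\infty$ commute at the level of scattering states. For weak coupling of either sign and well-separated initial positions, we obtain convergence for every particle. We also construct solutions that obey the mean-field limit uniformly in time, but whose scattering states do not converge to that of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

We consider $N\geq2$ particles in $\R^3$ with masses $m_i>0$, $\sum_i m_i=1$, governed by Newton's equations
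\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=\beta\sum_{j\neq i}m_jK(x_i-x_j),\qquad K(x)=\frac{x}{|x|^3}.
\end{equation}
The force is Coulomb repulsion if $\beta>0$ and gravitation if $\beta<0$. There is no cutoff and no noise. To shorten formulas, we prescribe the data, with distinct positions, at time $t=1$. For large $N$, the empirical measure $\sum_im_i\delta_{(x_i,v_i)}$ should be close to a solution of the Vlasov-Poisson system
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+\beta E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv.
\end{equation}
We are concerned with \emph{cold}, or monokinetic, solutions $f=\rho(t,x)\delta(v-u(t,x))$. The initial density $\rho^0$ is a probability density with compact support $\Omega$. We denote by $X(t,a)$ the flow of $u$ with $X(1,a)=a$ and put $V=\partial_tX$, so that $\rho(t)$ is the image of $\rho^0$ under $X(t,\cdot)$.

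The force has long range, so scattering in either system involves a logarithmic correction. We say that a solution of \eqref{Newton} \emph{scatters} if it exists for all $t\geq 1$, its velocities have distinct limits $v_i^+$, and
$$\W_{N,i}(t):=\big(x_i(t)-tv_i(t)+\beta F_i^+\log t,\ v_i(t)\big),\qquad F_i^+:=\sum_{j\neq i}m_jK(v_i^+-v_j^+),$$
has a limit $\W_{N,i}^+$ for every $i$. Regarded as functions of the initial data, these are the components of the finite-time and limiting \emph{modified wave operators}. For the continuum we put $V^+=\lim_{t\to\infty}V(t,\cdot)$ and, for $a\in\Omega$,
$$\begin{gathered}
\W(t,a):=\big(X(t,a)-tV(t,a)+\beta A^+(a)\log t,\ V(t,a)\big),\\
A^+(a):=\int K\big(V^+(a)-V^+(b)\big)\rho^0(b)\,db.
\end{gathered}$$
The limit of $\W(t,a)$ is denoted by $\W^+(a)$. The two \emph{scattering states} are the probability measures
$$f_N^+:=\sum_im_i\delta_{\W_{N,i}^+},\qquad f^+:=(\W^+)_\#\rho^0.$$
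Our question is whether $f_N^+\to f^+$ as $N\to\infty$. Convergence on bounded time intervals does not answer it, because the wave operator multiplies a velocity error made at time $t$ by $t$.

On bounded intervals the mean-field limit has a long history. Smooth forces were treated by Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}, weakly singular forces by Hauray and Jabin \cite{HJ}, and the Coulomb force with an $N$-dependent cutoff in \cite{LP,FP}. Recently, Duerinckx and Jabin \cite{DJ} reached the planar Coulomb force. He and Lin \cite{HL1,HL2} derived \eqref{VP} from \eqref{Newton}, for both signs and independent data with a smooth phase space density, on a short interval determined by that density. The result closest to ours is that of Duerinckx and Serfaty \cite[Appendix]{Ser}, who proved the repulsive mean-field limit toward cold solutions. Their Gr\"onwall argument costs a factor $\exp(C\int\|\nabla u\|_{L^\infty}dt)$, which is unbounded for an expanding cloud. Estimates that are uniform in time are available for dissipative first-order models \cite{RS1,LG}. To our knowledge, neither such an estimate nor the convergence of scattering states has been proved for \eqref{Newton}.

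\subsection{Outline of Results}

We work with cold solutions that approach a Hubble flow.

\begin{definition}[Regular expansion]\label{def}
Let $M\geq2$ and $u\in C^1([1,\infty)\times\R^3)$. The pair $(\rho^0,u)$ is a \emph{regular expansion} with constant $M$ if $|a|+|u(1,a)|\leq M$ on $\Omega$, if $\partial_tu+u\cdot\nabla u=\beta G$ for a field $G$ that agrees with $E$ on $X(t,\Omega)$, and if
\begin{equation}\label{regular}
t^{1/2}\|\mathbb I_3-t\nabla u(t)\|_{L^\infty}+t^3\Lip E(t)+t^3\Lip G(t)\leq M\qquad(t\geq1).
\end{equation}
\end{definition}

The field $G$ is introduced so that the equation of motion need not hold in the vacuum. Implicit constants in the symbol $\lesssim$ may depend on $M$ and $\beta$, but not on $N$, $t$, or the parameters $h,\eta,\eps$ below. The first theorem, whose proof is standard, supplies examples and their scattering states.

\begin{theorem}[Expanding solutions]\label{T1}
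For every regular expansion, the limits $V^+$ and $\W^+$ exist and are continuous on $\Omega$, and $V^+$ is bi-Lipschitz. Each of the following generates a regular expansion.
\begin{enumerate}
\item[(a)] Any $\beta>0$ and any homogeneous solid ellipsoid at rest.
\item[(b)] Any probability density $\rho^0\in C_c^{1/2}(\R^3)$ and $u(1,x)=x+u_1(x)$, provided that $|\beta|$ and $\|u_1\|_{C^{1,1/2}}$ are small in terms of $\rho^0$. Here $M$ depends only on $\rho^0$.
\end{enumerate}
\end{theorem}

For distinct points $\mathbf q=(q_1,\dots,q_N)$ and a bounded probability density $\varrho$, the modulated energy of \cite{Ser} is
$$\F(\mathbf q,\varrho):=\frac12\iint_{x\neq y}\frac{d(\mu-\varrho)(x)\,d(\mu-\varrho)(y)}{|x-y|},\qquad \mu=\frac1N\sum_i\delta_{q_i}.$$
Given labels $a_1,\dots,a_N\in\Omega$, we measure the initial error by
\begin{equation}\label{h}
h:=\frac1N\sum_i\Big(|x_i(1)-a_i|^2+|v_i(1)-u(1,x_i(1))|^2\Big)+|\F(\mathbf x(1),\rho^0)|+N^{-2/3}.
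\end{equation}
Our main result is deterministic and places no smallness condition on the continuum solution.

\begin{theorem}[Mean-field limit for repulsive forces]\label{T2}
Let $\beta>0$ and $m_i=1/N$, let $(\rho^0,u)$ be a regular expansion, and assume $h\leq1$. Then the solution of \eqref{Newton} scatters, and
\begin{equation}\label{uniform}
\sup_{t\geq1}\frac1N\sum_i\Big(t^{-2}|x_i(t)-X(t,a_i)|^2+|v_i(t)-V(t,a_i)|^2\Big)\lesssim h.
\end{equation}
For every $\eta\in(0,1)$ there is a set $I\subset\{1,\dots,N\}$ with $N-|I|\lesssim\eta N$ such that
\begin{align}
\frac1N\sum_{i\in I}|F_i^+-A^+(a_i)|&\lesssim\eta^{-1}Nh^2,\label{force limit}\\
\sup_{t\geq1}\frac1N\sum_{i\in I}|\W_{N,i}(t)-\W(t,a_i)|&\lesssim\eta^{-3/2}Nh^2\log N.\label{wave limit}
\end{align}
In particular, $f_N^+\to f^+$ weakly along any sequence of data with $h=o\big((N\log N)^{-1/2}\big)$.
\end{theorem}

Independent sampling gives $h\sim N^{-2/3}$, which is well within this range.

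\begin{corollary}[Independent data]\label{C}
Let $\beta>0$, $m_i=1/N$, and let $(\rho^0,u)$ be a regular expansion. Let the $a_i$ be independent with law $\rho^0$, and take $x_i(1)=a_i$, $v_i(1)=u(1,a_i)$. Then, for $N^{-2/3}\leq\eta<1$,
$$\mathbb P\Big(|\W_{N,1}^+-\W^+(a_1)|>\eta^{-9/2}N^{-1/3}\log N\Big)\lesssim\eta,$$
and $f_N^+\to f^+$ weakly, in probability.
\end{corollary}

For gravitation the energy has no sign, and we use well-separated data instead. A \emph{quiet start} with mesh $\eps\in(0,\frac12]$ consists of a measurable partition of $\Omega$ into cells $\Omega_i$ and points $a_i\in\Omega_i$ such that
$$\operatorname{diam}\Omega_i\leq M\eps,\qquad |a_i-a_j|\geq\eps\quad(i\neq j),\qquad m_i=\int_{\Omega_i}\rho^0,$$
together with the data $x_i(1)=a_i$, $v_i(1)=u(1,a_i)$. No lattice structure is required. For instance, any maximal $\eps$-separated subset of $\Omega$ and its Voronoi cells will do.

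\begin{theorem}[Mean-field limit for weak coupling of either sign]\label{T3}
For $M\geq2$ and $\delta\in(0,1)$ there are $\beta_0,C>0$ with the following property. If $|\beta|\leq\beta_0$ and $(\rho^0,u)$ is a regular expansion with constant $M$, then every quiet start launches a collision-free solution of \eqref{Newton} that scatters. For all $i$ and all $t\geq1$,
$$t^{-1}|x_i(t)-X(t,a_i)|+|F_i^+-A^+(a_i)|+|\W_{N,i}(t)-\W(t,a_i)|\leq C\eps^{1-\delta}.$$
In particular, $f_N^+\to f^+$ weakly as $\eps\to0$.
\end{theorem}

Finally, the condition $h\to0$, which suffices for \eqref{uniform}, does not suffice for the convergence of scattering states.

\begin{theorem}[Necessity of a rate]\label{T4}
Let $\beta>0$, $m_i=1/N$, and consider the homogeneous unit ball released from rest. For $N=2k^3$ with $k$ large, there are data and labels with $h\lesssim(\log N)^{-2}$ for which the distance between the supports of $f_N^+$ and $f^+$ is at least a positive constant independent of $k$.
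\end{theorem}

\begin{remark}
Theorem \ref{T2} allows an initial thermal velocity of size $o((N\log N)^{-1/4})$. We do not treat a fixed positive temperature. In that case even the mean-field limit on an arbitrary bounded interval is open. We also do not determine the exact threshold for $h$ between Theorems \ref{T2} and \ref{T4}.
\end{remark}

\subsection{Particle and continuum scattering theories}

For fixed $N$, the logarithmic correction goes back to Chazy; see \cite{DG} for the classical scattering theory. For \eqref{VP}, modified scattering of small solutions was proved in \cite{CK,IPWW}, and the scattering map was constructed in \cite{FOPW}. The results above connect the two theories for cold data. The obstacle is that the estimates of the particle theory degenerate with the smallest gap between asymptotic velocities, and this gap tends to zero as $N\to\infty$.

\subsection{Outline of the proofs}

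We estimate the difference of the finite-time wave operators uniformly in $t$. Hong and Pankavich \cite{HP} used such a comparison for the non-relativistic limit of Vlasov scattering states with short-range forces. The inversion $s=1/t$, $q=x/t$, employed for \eqref{VP} in \cite{FOPW}, turns \eqref{Newton} into the same system on $0<s\leq1$ with coupling $\beta/s$.

In these variables, the modulated energy of \cite{Ser} satisfies an inequality with an integrable coefficient and a dissipation term (Proposition \ref{prop: energy}). The latter is a modulated form of the identity of Illner and Rein \cite{IR} and Perthame \cite{Per}. This proves \eqref{uniform}, but bounds the error in $x-tv$ only by $(ht)^{1/2}$.

The main step is to show that the microscopic arrangement of the particles freezes before this bound becomes useless. From a time of order $N^2h^3$ on, most particles never again have a close neighbor (Proposition \ref{prop: freezing}). Some particles may remain mobile, and we know little about their trajectories. However, the dissipation controls the lengths of their paths, and hence the number of other particles they can approach. For an undisturbed particle, the modulated energy controls the force itself, and the remaining time integral costs only a logarithm.

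For Theorem \ref{T3} we propagate the separation of all pairs, as in \cite{GHL,Hau}. The inverse square force is a borderline case for that argument, since its linearization loses a factor $\log(1/\eps)$ in the maximum norm. We avoid the loss with a discrete H\"older norm and the classical proof of the Schauder estimate.

\subsection{Organization of the paper}

Section \ref{S2} contains estimates for a fixed configuration. Section \ref{S3} introduces the inverted variables, proves Theorem \ref{T1}, and gives a formula for the difference of the wave operators. The bounds on the particle dynamics that are uniform in $N$ occupy Section \ref{S4}. The remaining theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Properties of the modulated energy}

Let $\varrho\leq M$ be a compactly supported probability density, and let $q_1,\dots,q_N$ be distinct. Write $\F=\F(\mathbf q,\varrho)$, $r_{ij}=|q_i-q_j|$, $r_i=\min_{j\neq i}r_{ij}$, and $F_i=\frac1N\sum_{j\neq i}K(q_i-q_j)$. For a Lipschitz vector field $b$, put
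$$\mathcal C[b]:=\frac1N\sum_ib(q_i)\cdot\big(F_i-K*\varrho(q_i)\big)-\int b\cdot K*(\mu-\varrho)\,d\varrho.$$
The lower bound and the estimates \eqref{pairs} and \eqref{commutator} below are known; see \cite{Ser,RS2}. We include a proof because the same decomposition gives \eqref{force}.

\begin{lemma}[Static estimates]\label{lemma: static}
We have $\F\geq-C_0N^{-2/3}$ with $C_0=C_0(M)>0$. If $h\geq N^{-2/3}$ and $\F\lesssim h$, then for every $\lambda>0$,
\begin{align}
\frac1{N^2}\sum_{i\neq j,\ r_{ij}\leq2\sqrt h}\frac1{r_{ij}}&\lesssim h,\label{pairs}\\
\frac1N\sum_{i:\ r_i\geq\lambda}|F_i-K*\varrho(q_i)|&\lesssim\frac h\lambda+\sqrt h,\label{force}\\
|\mathcal C[b]|&\lesssim h\Lip b.\label{commutator}
\end{align}
\end{lemma}

\begin{proof}
Let $g(x)=1/|x|$, and let $\chi_R$ be the uniform probability density on the ball of radius $R$. Put $g_R=g*\chi_R*\chi_R$, $\mu_R=\mu*\chi_R$, and $H_R=K*(\mu_R-\varrho)$. Expanding the Coulomb energy of $\mu_R-\varrho$ gives
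\begin{equation}\label{smearing}
\F=\frac{\|H_R\|_{L^2}^2}{8\pi}+\frac1{2N^2}\sum_{i\neq j}(g-g_R)(q_i-q_j)-\frac{g_R(0)}{2N}-\int(g-g*\chi_R)*\varrho\,d\mu.
\end{equation}
By Newton's theorem, $g_R\leq g$ with equality for $|x|\geq2R$, and $g_R\leq g_R(0)=\frac6{5R}$. The last integral in \eqref{smearing} lies between $0$ and $CMR^2$. Taking $R=N^{-1/3}$ proves the lower bound.

From now on let $R=\sqrt h$, so that $(NR)^{-1}\leq h$. Then \eqref{smearing} gives $\|H_R\|_{L^2}\lesssim\sqrt h$. Since $g-g_{4R}\geq\frac25g$ for $|x|\leq2R$, the same identity with radius $4R$ gives \eqref{pairs}. It follows that
$$\|\mu_R\|_{L^2}^2\lesssim\frac{N+\#\{(i,j):i\neq j,\ r_{ij}\leq2R\}}{N^2R^3}\lesssim\frac1{NR^3}+\frac h{R^2}\lesssim1,$$
and therefore
\begin{equation}\label{HR}
\int|H_R|\,d\mu_R\lesssim\sqrt h.
\end{equation}

The kernels $J_1=K-K*\chi_R$ and $J_2=K-K*\chi_R*\chi_R$ are odd, bounded by $|x|^{-2}$, and supported in $|x|\leq2R$. As $K*\chi_R*\chi_R$ vanishes at the origin,
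\begin{equation}\label{split}
F_i-K*\varrho(q_i)=\frac1N\sum_{j\neq i}J_2(q_i-q_j)+H_R*\chi_R(q_i)-J_1*\varrho(q_i).
\end{equation}
By \eqref{pairs}, \eqref{HR}, and $\|J_1*\varrho\|_{L^\infty}\lesssim R$, these three terms contribute $O(h/\lambda)$, $O(\sqrt h)$, and $O(\sqrt h)$ to the left side of \eqref{force}.

Finally, \eqref{split}, the identity $K*(\mu-\varrho)=H_R+J_1*\mu$, and oddness yield
$$\begin{aligned}
\mathcal C[b]&=\frac1{2N^2}\sum_{i\neq j}\big(b(q_i)-b(q_j)\big)\cdot J_2(q_i-q_j)\\
&\quad-\iint\big(b(x)-b(y)\big)\cdot J_1(x-y)\,d\mu(x)\,d\varrho(y)\\
&\quad+\frac1N\sum_i\int\big(b(q_i)-b(x)\big)\cdot H_R(x)\chi_R(x-q_i)\,dx+\int b\cdot H_R\,d(\mu_R-\varrho).
\end{aligned}$$
The first three terms are $O(h\Lip b)$ by \eqref{pairs}, the bound on $\varrho$, and \eqref{HR}, respectively. For the last one we integrate by parts, using $H_R=O(|x|^{-3})$ at infinity and
$$4\pi(\mu_R-\varrho)H_R=\operatorname{div}\big(H_R\otimes H_R-\tfrac12|H_R|^2\mathbb I_3\big).$$
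This bounds it by $C\|H_R\|_{L^2}^2\Lip b$.
\end{proof}

\subsection{Basic inequalities}

We will repeatedly use the elementary facts
\begin{equation}\label{KLip}
|K(x)-K(y)|\lesssim\frac{|x-y|}{\min\{|x|,|y|\}^3}
\end{equation}
and
\begin{equation}\label{log}
\int_0^1\min\{B,B'\sqrt s\}\,\frac{ds}s=2B\Big(1+\log\frac{B'}B\Big)\qquad(0<B\leq B').
\end{equation}

\section{Wave operator formulation}\label{S3}

\subsection{Inversion of time}

We use the variables
$$s=1/t,\qquad q=x/t,\qquad p=x-tv,$$
so that $v=q-sp$. For functions of $s$, a prime denotes the derivative. Since $K$ is homogeneous of degree $-2$, the system \eqref{Newton} becomes
\begin{equation}\label{inverted}
q_i'=p_i,\qquad p_i'=\frac\beta sF_i,\qquad F_i(s):=\sum_{j\neq i}m_jK(q_i-q_j).
\end{equation}
For a regular expansion we define $Q(s,a)=X(t,a)/t$ and, with $x=tq$,
$$\su=x-tu(t,x),\qquad\varrho=t^3\rho(t,x),\qquad\sE=t^2E(t,x),\qquad\sG=t^2G(t,x)$$
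as functions of $(s,q)$. Then $Q$ is the flow of $\su$, the density $\varrho(s)$ is the image of $\rho^0$ under $Q(s,\cdot)$, and
\begin{equation}\label{fluid}
\sE=K*\varrho,\qquad\partial_s\su+\su\cdot\nabla\su=\frac\beta s\sG.
\end{equation}
Condition \eqref{regular} and the identity $4\pi\varrho=\operatorname{div}\sE$ give
\begin{equation}\label{bounds}
\|\nabla\su(s)\|_{L^\infty}\leq Ms^{-1/2},\qquad\Lip\sE(s)+\Lip\sG(s)\leq M,\qquad\varrho\leq M.
\end{equation}
In particular, $Q(s,\cdot)$ is a $C^1$ diffeomorphism of $\R^3$. Both it and its inverse have Lipschitz constant at most $L:=e^{2M}$.

\subsection{Wave operator of the continuum}

For $a\in\Omega$, let
$$A(s,a):=\sE(s,Q(s,a))=\int K\big(Q(s,a)-Q(s,b)\big)\rho^0(b)\,db.$$
Then $|A|\lesssim1$ and $Q''=\beta A/s$, so $|Q'|\lesssim1+|\log s|$. By \eqref{bounds}, the $s$-derivative of the integrand is $O(s^{-1/2}|a-b|^{-2}\rho^0(b))$. Hence
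\begin{equation}\label{QA}
|Q'(s,a)|+|A'(s,a)|\lesssim s^{-1/2}\qquad(a\in\Omega).
\end{equation}
For $|\beta|\leq1$ the constant depends only on $M$.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{QA}, $Q$ and $A$ extend continuously to $s=0$, and $V=Q-sQ'$ converges to the bi-Lipschitz map $V^+=Q(0,\cdot)$. Dominated convergence gives $A^+=A(0,\cdot)$. The first component of $\W$ equals $Q'-\beta A^+\log s$. Its derivative is $\beta(A-A^+)/s=O(s^{-1/2})$, so it converges uniformly as $s\to0$.

For (a), recall from \cite[Chapter 3]{Cha} the explicit field of a homogeneous ellipsoid of mass one with semi-axes $\ell_1,\ell_2,\ell_3$. Inside the body it is $(c_kx_k)_{k=1}^3$, where
$$c_k=\frac32\int_0^\infty\frac{d\tau}{(\ell_k^2+\tau)\prod_j(\ell_j^2+\tau)^{1/2}}\leq\frac1{\min_j\ell_j^3}.$$
It is Lipschitz on $\R^3$, uniformly for semi-axes in a compact subset of $(0,\infty)^3$. Solve $\ddot\ell_k=\beta c_k\ell_k$ with $\dot\ell_k(1)=0$, and set $u_k=\dot\ell_kx_k/\ell_k$ and $G_k=c_kx_k$. Each $\ell_k$ is strictly convex and increasing. Thus the solution is global, $\ell_k\gtrsim t$, and $c_k\lesssim t^{-3}$. Since $\ell_k\leq\ell_k(1)+t\dot\ell_k$, Gr\"onwall's inequality bounds $\dot\ell_k$. Therefore $\ell_k\sim t$ and $|\ell_k-t\dot\ell_k|\lesssim1+\log t$, which gives \eqref{regular}.

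For (b), use the norm $|Y(0)|+\|\nabla Y\|_{C^{1/2}}$ on maps of $\R^3$. For $\rho^0\in C_c^{1/2}$, the operator
$$\mathcal A[Y](a)=\int K(Y(a)-Y(b))\rho^0(b)\,db$$
is bounded and Lipschitz in this norm on a small ball around the identity; see \cite[Chapter 4]{MB} and \cite{BLL}. Under our smallness assumptions, the equation
$$Q(s)=\mathrm{id}+(1-s)u_1+\beta\int_s^1\frac{\tau-s}\tau\,\mathcal A[Q(\tau)]\,d\tau$$
is therefore solved by contraction among continuous paths $[0,1]\ni s\mapsto Q(s)$ in that ball. The fields $\su=Q'\circ Q^{-1}$ and $\sG=\sE=\mathcal A[Q]\circ Q^{-1}$ satisfy \eqref{fluid}. Moreover, $\|\nabla\su\|_{L^\infty}\leq C(1+|\log s|)$ and $\Lip\sE\leq C$ with $C=C(\rho^0)$. Returning to $(t,x)$ gives \eqref{regular}.
\end{proof}

\subsection{Difference of the wave operators}

Given labels $a_i\in\Omega$, set
$$\xi_i(s):=q_i(s)-Q(s,a_i),\qquad d_i(s):=F_i(s)-A(s,a_i),$$
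so that
\begin{equation}\label{xi}
\xi_i''=\frac\beta sd_i.
\end{equation}
As before, $r_i(s)$ is the distance from $q_i(s)$ to the nearest other particle.

\begin{lemma}[Comparison formula]\label{lemma: comparison}
Suppose that a solution of \eqref{inverted} on $(0,1]$ satisfies $\inf_{s,i}r_i(s)>0$ and $\sup_{s,i}\sqrt s\,|\xi_i'(s)|<\infty$. Then it scatters, $d_i(s)$ tends to $d_i(0):=F_i^+-A^+(a_i)$ as $s\to0$, and
$$\W_{N,i}(t)-\W(t,a_i)=\big(y_i(s),\ \xi_i(s)-s\xi_i'(s)\big),$$
where
\begin{equation}\label{y}
y_i(s)=\xi_i'(s)-\beta d_i(0)\log s,\qquad y_i'(s)=\beta\,\frac{d_i(s)-d_i(0)}s.
\end{equation}
If, for a given $i$, we have $r_i\geq\lambda$ on $(0,\sigma]$ with $\lambda\leq1$, then for $s\leq\sigma$,
\begin{equation}\label{crude}
|d_i(s)-d_i(0)|\lesssim\lambda^{-3}\bigg(\sqrt s+\int_0^s\Big(|\xi_i'|+\sum_jm_j|\xi_j'|\Big)d\tau\bigg).
\end{equation}
\end{lemma}

\begin{proof}
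By \eqref{QA}, $p_i=O(s^{-1/2})$ for fixed $N$. Hence $q_i$ and $v_i=q_i-sp_i$ have a common limit $v_i^+$. These limits are distinct, and $F_i\to F_i^+$. Estimate \eqref{crude} follows from \eqref{KLip} and \eqref{QA}, and \eqref{y} follows from the definitions and \eqref{xi}. Together they show that $y_i'$ is integrable at $s=0$, so $\W_{N,i}(t)$ converges.
\end{proof}

\section{Uniform bounds and scattering for the particle system}\label{S4}

\subsection{Modulated energy for repulsive forces}

In this subsection and the next, $\beta>0$ and $m_i=1/N$. Conservation of energy shows that solutions of \eqref{Newton} exist, without collisions, for all real times. We factor out the motion of the fluid by setting
$$\alpha_i(s):=Q(s,\cdot)^{-1}(q_i(s)),\qquad w_i(s):=p_i(s)-\su(s,q_i(s)).$$
Differentiating $q_i=Q(s,\alpha_i)$ gives $w_i=\nabla Q\,\alpha_i'$. Consequently,
\begin{equation}\label{alpha}
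|\alpha_i'|\leq L|w_i|,\qquad|\xi_i|\leq L|\alpha_i-a_i|,\qquad|\xi_i'|\leq|w_i|+Ms^{-1/2}|\xi_i|.
\end{equation}
With $\F(s)=\F(\mathbf q(s),\varrho(s))$, define
$$\begin{gathered}
\K:=\frac1{2N}\sum_i|w_i|^2,\qquad\D:=\frac1N\sum_i|\alpha_i-a_i|^2,\\
\M:=s\K+\beta\big(\F+2C_0N^{-2/3}\big)+\D.
\end{gathered}$$
By Lemma \ref{lemma: static}, the middle term of $\M$ is comparable to $|\F|+N^{-2/3}$. In particular $\M(1)\sim h$, with $h$ as in \eqref{h}.

\begin{proposition}[Energy estimates]\label{prop: energy}
For every solution, every choice of labels, and every $s\in(0,1]$,
\begin{equation}\label{energy}
\M(s)+\int_0^1\K(\tau)\,d\tau\lesssim h\lesssim\frac{\M(s)}s.
\end{equation}
Moreover, the hypotheses of Lemma \ref{lemma: comparison} hold, and
\begin{equation}\label{xi bound}
\frac1N\sum_i\big(|\xi_i(s)|^2+s|\xi_i'(s)|^2\big)\lesssim h.
\end{equation}
\end{proposition}

\begin{proof}
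Equations \eqref{inverted} and \eqref{fluid} give
$$w_i'=\frac\beta s\big(F_i-\sG(q_i)\big)-(w_i\cdot\nabla)\su(q_i).$$
The density $\varrho$ is bounded, compactly supported, and transported by $\su$. We may therefore differentiate the three terms obtained by expanding $\F$, and we find
$$\begin{aligned}
\F'&=-\frac1N\sum_ip_i\cdot\big(F_i-\sE(q_i)\big)+\int\su\cdot K*(\mu-\varrho)\,d\varrho\\
&=-\frac1N\sum_iw_i\cdot\big(F_i-\sE(q_i)\big)-\mathcal C[\su].
\end{aligned}$$
The terms $w_i\cdot F_i$ cancel in $\M'$, leaving
$$\M'-\K=\frac\beta N\sum_iw_i\cdot(\sE-\sG)(q_i)-\frac sN\sum_iw_i\cdot(w_i\cdot\nabla)\su(q_i)-\beta\,\mathcal C[\su]+\D'.$$
Since $\sE-\sG$ vanishes at $Q(s,a_i)$, we have $|(\sE-\sG)(q_i)|\leq M|\xi_i|$. By \eqref{alpha}, the first and last terms are thus $O(\sqrt{\K\D})$, and $\sqrt{\K\D}\leq s^{-1/2}\M$. For the other two we use \eqref{bounds}, and \eqref{commutator} with $|\F|+N^{-2/3}$ in place of $h$. Altogether,
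$$|\M'-\K|\leq Cs^{-1/2}\M.$$
It follows that $(e^{2C\sqrt s}\M)'\geq\K$ and $\M'\leq(s^{-1}+Cs^{-1/2})\M$. Integrating these inequalities over $[s,1]$ proves \eqref{energy}. Estimate \eqref{xi bound} then follows from \eqref{alpha}. Finally, \eqref{pairs} bounds all distances $r_{ij}(s)$ from below by a positive number independent of $s$.
\end{proof}

\subsection{Freezing of the microscopic arrangement}

At any one time, \eqref{pairs} shows that few particles have a close neighbor. We need one set of particles that works at all late times.

\begin{proposition}[Freezing]\label{prop: freezing}
For $\eta\in(0,1)$, put
\begin{equation}\label{scales}
\lambda:=\frac\eta{Nh},\qquad\sigma:=\frac{\eta\lambda^2}h=\frac{\eta^3}{N^2h^3}.
\end{equation}
There is a set $I$ with $N-|I|\lesssim\eta N$ such that $r_i(s)\geq\lambda/(4L^2)$ for all $i\in I$ and $0<s\leq\sigma$.
\end{proposition}

\begin{proof}
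Since $h\geq N^{-2/3}$, we have $\lambda\leq\sqrt h$ and $\sigma\leq1$. Let $I_0=\{i:r_i(\sigma)\geq\lambda\}$. Each index outside $I_0$ contributes at least $(N^2\lambda)^{-1}$ to \eqref{pairs} at time $\sigma$. Therefore
$$N-|I_0|\lesssim N^2\lambda h=\eta N.$$
With $\kappa=\lambda/L$, we have $|\alpha_i(\sigma)-\alpha_j(\sigma)|\geq\kappa$ whenever $i\in I_0$ and $j\neq i$.

Let $\Gamma_j$ be the curve traced by $\alpha_j$ on $(0,\sigma]$, and let $\ell_j$ be its length. By \eqref{alpha}, the Cauchy-Schwarz inequality, and \eqref{energy},
\begin{equation}\label{length}
\sum_j\ell_j^2\leq2L^2N\sigma\int_0^\sigma\K\,ds\lesssim N\sigma h=\eta N\lambda^2.
\end{equation}
Call $j$ \emph{mobile} if $\ell_j\geq\kappa/4$. Let $I$ consist of those $i\in I_0$ for which $\alpha_i(\sigma)$ is at distance at least $\kappa/2$ from the curve of every mobile particle.

If $j$ is mobile, the $\kappa/2$-neighborhood of $\Gamma_j$ is covered by $O(\ell_j/\kappa)$ balls of radius $\kappa$. Each ball contains a bounded number of the $\kappa$-separated points $\alpha_i(\sigma)$, $i\in I_0$. As $\ell_j/\kappa\leq4\ell_j^2/\kappa^2$ for mobile $j$, \eqref{length} gives $|I_0\setminus I|\lesssim\eta N$.

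Now let $i\in I$, $j\neq i$, and $s\leq\sigma$. The index $i$ is not mobile, because $\alpha_i(\sigma)\in\Gamma_i$. If $j$ is not mobile either, then $|\alpha_i(s)-\alpha_j(s)|\geq\kappa-\frac\kappa4-\frac\kappa4$. If $j$ is mobile, then $|\alpha_i(s)-\alpha_j(s)|\geq\frac\kappa2-\frac\kappa4$. In both cases $r_{ij}(s)\geq\kappa/(4L)$.
\end{proof}

\subsection{H\"older estimates for weak coupling}\label{S43}

We now take a quiet start with $|\beta|\leq1$ and fix $\gamma\in(0,\frac12)$. Constants in this subsection depend only on $M$ and $\gamma$. For $z=(z_1,\dots,z_N)$, define
$$\|z\|_\gamma:=\max_i|z_i|+\max_{i\neq j}\frac{|z_i-z_j|}{|a_i-a_j|^\gamma}.$$

\begin{lemma}[Force error]\label{lemma: Holder}
If $\|\xi(s)\|_\gamma\leq\eps^{1-\gamma}/(2L)$ at some time $s$, then $r_i(s)\geq\eps/(2L)$ for all $i$, and $\|d(s)\|_\gamma\lesssim\eps^{1-\gamma}$.
\end{lemma}

\begin{proof}
We suppress $s$ and write $Q_i=Q(a_i)$ and $\omega(r)=\eps^{1-\gamma}r^\gamma$. Since $|a_i-a_j|\geq\eps$, the hypothesis gives $|\xi_i-\xi_j|\leq|a_i-a_j|/(2L)$. Hence $r_{ij}\geq|a_i-a_j|/(2L)$, which is the first claim.

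Define $\zeta(y)=q_j-y$ for $y\in Q(\Omega_j)$. Then $\zeta=\xi_j+O(\eps)$ on this cell, so that
$$|\zeta(x)-\zeta(y)|\lesssim\omega(\eps+|x-y|)\qquad(x,y\in Q(\Omega)).$$
Choose $R_0=C_1\eps$, with $C_1>LM$ so large that $|\zeta(x)-\zeta(y)|\leq\frac12|x-y|$ when $|x-y|\geq R_0$. For $x=Q_i$ we have
$$d_i=\int_{Q(\Omega\setminus\Omega_i)}K\big(x-y+\zeta(x)-\zeta(y)\big)\varrho(y)\,dy-\int K(x-y)\varrho(y)\,dy.$$
The ball $|x-y|\leq R_0$ contains $Q(\Omega_i)$. It contributes $O(\eps)$ to each integral, because $r_i\gtrsim\eps$ and $\varrho\leq M$. Outside this ball we expand $K$ to first order. Since $\gamma<\frac12$, the remainder is at most $C\int_{R_0}^\infty\omega(r)^2r^{-2}dr\lesssim\eps$. Thus
\begin{equation}\label{T}
d_i=T(Q_i)+O(\eps),\qquad T(x):=\int_{|x-y|>R_0}\nabla K(x-y)\big(\zeta(x)-\zeta(y)\big)\varrho(y)\,dy.
\end{equation}
The support of $\varrho$ has bounded diameter, so $|T|\lesssim\eps^{1-\gamma}$.

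Next let $x=Q_i$ and $\tilde x=Q_j$ with $i\neq j$, and put $R=2|x-\tilde x|+2R_0\sim|a_i-a_j|$. The region $|x-y|\leq R$ contributes $O(\omega(R))$ to both $T(x)$ and $T(\tilde x)$. The rest of $T(x)-T(\tilde x)$ equals
$$\begin{aligned}
&\bigg(\int_{|x-y|>R}\nabla K(x-y)\varrho(y)\,dy\bigg)\big(\zeta(x)-\zeta(\tilde x)\big)\\
&\qquad+\int_{|x-y|>R}\big(\nabla K(x-y)-\nabla K(\tilde x-y)\big)\big(\zeta(\tilde x)-\zeta(y)\big)\varrho(y)\,dy.
\end{aligned}$$
The second term is at most $CR\int_R^\infty\omega(r)r^{-2}dr\lesssim\omega(R)$. For the first, note that $K*\chi_R(z)$ equals $K(z)$ for $|z|\geq R$ and $z/R^3$ otherwise. The matrix in parentheses is therefore
$$\nabla(\sE*\chi_R)(x)-R^{-3}\,\mathbb I_3\int_{|x-y|\leq R}\varrho(y)\,dy,$$
which is bounded by \eqref{bounds}. With \eqref{T}, we conclude that $|d_i-d_j|\lesssim\omega(R)+\eps\lesssim\omega(|a_i-a_j|)$.
\end{proof}

\begin{proposition}[Global existence and separation]\label{prop: quiet}
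If $|\beta|$ is small in terms of $M$ and $\gamma$, the solution exists for all $s\in(0,1]$, and for every $i$,
$$r_i(s)\geq\frac\eps{2L},\qquad|\xi_i(s)|+|d_i(s)|\lesssim\eps^{1-\gamma},\qquad|\xi_i'(s)|\lesssim\eps^{1-\gamma}|\log s|.$$
\end{proposition}

\begin{proof}
Since $\xi(1)=\xi'(1)=0$, equation \eqref{xi} gives
$$\xi'(s)=-\beta\int_s^1d(\tau)\,\frac{d\tau}\tau,\qquad\xi(s)=\beta\int_s^1\frac{\tau-s}\tau\,d(\tau)\,d\tau.$$
As long as $\|\xi\|_\gamma\leq\eps^{1-\gamma}/(2L)$, Lemma \ref{lemma: Holder} keeps the particles apart and yields $\|\xi\|_\gamma\leq C|\beta|\eps^{1-\gamma}$. If $C|\beta|\leq1/(4L)$, a continuity argument extends this bound to $(0,1]$, and the estimates follow.
\end{proof}

\section{Mean-field limit for the wave operators and scattering states}\label{S5}

\subsection{Repulsive forces}

\begin{proof}[Proof of Theorem \ref{T2}]
Scattering follows from Proposition \ref{prop: energy} and Lemma \ref{lemma: comparison}. Since $x_i-X(t,a_i)=t\xi_i$ and $v_i-V(t,a_i)=\xi_i-s\xi_i'$, estimate \eqref{uniform} follows from \eqref{xi bound}.

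Take $\lambda$, $\sigma$, and $I$ from Proposition \ref{prop: freezing}, and abbreviate
$$\langle z\rangle_I:=\frac1N\sum_{i\in I}|z_i|,\qquad B:=\frac h\lambda=\eta^{-1}Nh^2.$$
Note that $\sqrt h\leq B$. Thus \eqref{uniform} already bounds the velocity components in \eqref{wave limit}, and it remains to estimate $d(0)$ and $y$.

\smallskip
\noindent\textbf{Step 1 - The force.} We write
$$d_i=\big(F_i-\sE(q_i)\big)+\big(\sE(q_i)-\sE(Q(s,a_i))\big).$$
For $s\leq\sigma$, Proposition \ref{prop: freezing} allows us to apply \eqref{force} to the first term. The second is at most $M|\xi_i|$. Hence
\begin{equation}\label{d average}
\langle d(s)\rangle_I\lesssim B\qquad(0<s\leq\sigma).
\end{equation}
Letting $s\to0$ proves \eqref{force limit}.

\smallskip
\noindent\textbf{Step 2 - Before freezing.} For $\sigma\leq s\leq1$, we use \eqref{y}, \eqref{xi bound}, and \eqref{force limit} to get
$$\langle y(s)\rangle_I\lesssim\sqrt{h/\sigma}+B|\log\sigma|.$$
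By \eqref{scales} and $h\leq1$, we have $\sqrt{h/\sigma}=\eta^{-1/2}B$ and $|\log\sigma|\leq\log(N^2\eta^{-3})$. Therefore $\langle y(s)\rangle_I\lesssim\eta^{-1/2}B\log N$.

\smallskip
\noindent\textbf{Step 3 - After freezing.} For $s\leq\sigma$, averaging \eqref{crude} over $I$ and using \eqref{xi bound} gives $\langle d(s)-d(0)\rangle_I\lesssim\lambda^{-3}\sqrt s$. We combine this with \eqref{d average}. Since $\lambda^{-3}/B=N^2h\eta^{-2}\geq1$, formulas \eqref{y} and \eqref{log} yield
$$\langle y(s)-y(\sigma)\rangle_I\lesssim\int_0^1\min\{B,\lambda^{-3}\sqrt\tau\}\,\frac{d\tau}\tau\lesssim B\big(1+\log(N^2\eta^{-2})\big).$$
The right side is again $O(\eta^{-1/2}B\log N)$, and \eqref{wave limit} is proved.

\smallskip
Finally, suppose that $Nh^2\log N\to0$. The bound $\|H_R\|_{L^2}\lesssim\sqrt h$ in the proof of Lemma \ref{lemma: static}, together with \eqref{h}, shows that $\frac1N\sum_i\delta_{a_i}\to\rho^0$ weakly. Let $\varphi$ be bounded and Lipschitz. Letting $t\to\infty$ in \eqref{wave limit} and using the continuity of $\W^+$, we obtain
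$$\limsup_{N\to\infty}\bigg|\int\varphi\,d(f_N^+-f^+)\bigg|\lesssim\eta\|\varphi\|_{L^\infty}.$$
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The positions are almost surely distinct, and the solution then scatters by Proposition \ref{prop: energy}. By independence,
$$\mathbb E\,\F(\mathbf x(1),\rho^0)=-\frac1{2N}\iint\frac{\rho^0(x)\rho^0(y)}{|x-y|}\,dx\,dy<0.$$
As $\F\geq-C_0N^{-2/3}$, this gives $\mathbb Eh\lesssim N^{-2/3}$. Thus $h\leq\eta^{-1}N^{-2/3}\leq1$ outside an event of probability $O(\eta)$. When this bound holds, the right side of \eqref{wave limit} is at most $\eta^{-7/2}N^{-1/3}\log N$. By Markov's inequality, the proportion of indices with
$$|\W_{N,i}^+-\W^+(a_i)|>\eta^{-9/2}N^{-1/3}\log N$$
is then $O(\eta)$. Taking expectations and using exchangeability proves the estimate. The convergence of $f_N^+$ follows from it and from the law of large numbers for the independent variables $\W^+(a_i)$.
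\end{proof}

\subsection{Weak coupling}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{prop: quiet} with $\gamma=\delta/2$. By Lemma \ref{lemma: comparison} the solution scatters, and
$$|\xi_i(s)|+s|\xi_i'(s)|+|d_i(0)|\lesssim\eps^{1-\gamma}.$$
Estimate \eqref{crude} gives $|d_i(s)-d_i(0)|\lesssim\min\{\eps^{1-\gamma},\eps^{-3}\sqrt s\}$. Since $y_i(1)=0$, formulas \eqref{y} and \eqref{log} imply
$$|y_i(s)|\lesssim\eps^{1-\gamma}\log(1/\eps)\lesssim\eps^{1-\delta}.$$
All constants depend only on $M$ and $\delta$. The last assertion follows because $\sum_im_i\delta_{a_i}\to\rho^0$ and $\W^+$ is continuous.
\end{proof}

\subsection{Failure of convergence without a rate}

We arrange for every particle to have one close encounter at a late time.

\begin{proof}[Proof of Theorem \ref{T4}]
The unit ball is the image of a cube under a bi-Lipschitz, volume-preserving map \cite{GHKR}. It therefore splits into $k^3$ cells of equal volume and diameter $O(\eps)$, where $\eps=1/k$, containing points $b_j$ at mutual distances $\gtrsim\eps$. We give the label $b_j$ to two particles, indexed by $i=(j,\pm)$. Fix a unit vector $\mathbf e$ and set
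$$r=\Big(\frac{\log N}N\Big)^{1/2},\qquad s_*=c_*Nr^3,$$
where $c_*>0$ is a small constant chosen in Step 1. Note that $r\ll\eps$ and $|\log s_*|\sim\log N$. We define the solution by prescribing
$$\xi_{(j,\pm)}(s_*)=\pm r\mathbf e,\qquad\xi_{(j,\pm)}'(s_*)=0.$$

\smallskip
\noindent\textbf{Step 1 - The scattering state.} Write $d_i=d_i^{\mathrm p}+d_i^{\mathrm o}$, where $d_i^{\mathrm p}$ is the term of $F_i$ due to the partner of $i$. Suppose that $|\xi_i-\xi_i(s_*)|\leq r/10$ on $[s,s_*]$ for all $i$. On this interval, partners are at distance $\sim r$ and all other pairs at distance $\gtrsim\eps$. Each particle is within $O(\eps)$ of every point in the image of its cell under $Q$. Comparing the forces cell by cell with \eqref{KLip}, we find
\begin{equation}\label{partner}
|d_i^{\mathrm p}|\sim\frac1{Nr^2}=\frac1{\log N},\qquad|d_i^{\mathrm o}|\lesssim\eps\log(1/\eps).
\end{equation}
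Integrating \eqref{xi} then gives $|\xi_i(s)-\xi_i(s_*)|\leq Cs_*/\log N=Cc_*r$, with $C$ independent of $c_*$. We fix $c_*\leq1/(20C)$. By continuity, \eqref{partner} holds on all of $(0,s_*]$.

It follows that $|\xi_i'(s)|\lesssim\log(s_*/s)/\log N$, and hence that $|\xi_i(s)-\xi_i(0)|\lesssim\sqrt{ss_*}/\log N$. By \eqref{KLip}, \eqref{QA}, and \eqref{partner},
$$|d_i^{\mathrm p}(s)-d_i^{\mathrm p}(0)|\lesssim\frac{\sqrt{s/s_*}}{\log N},\qquad|d_i^{\mathrm o}(s)-d_i^{\mathrm o}(0)|\lesssim\min\big\{\eps\log(1/\eps),\eps^{-3}\sqrt s\big\}.$$
Therefore \eqref{y} and \eqref{log} give $|y_i(0)-y_i(s_*)|\lesssim1/\log N$. On the other hand,
$$|y_i(s_*)|=\beta|d_i(0)|\,|\log s_*|\gtrsim1.$$
For large $N$, the position component of $\W_{N,i}^+-\W^+(a_i)$ is thus bounded away from zero for every $i$, while its velocity component $\xi_i(0)$ is $O(r)$. By Theorem \ref{T1}, the support of $f^+$ is the graph of a uniformly continuous function of the velocity. Hence all the points $\W_{N,i}^+$ stay a fixed positive distance from it.

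\smallskip
\noindent\textbf{Step 2 - The initial error.} At $s=s_*$, we use \eqref{smearing} with $R=\eps$. The measure $\mu$ is obtained from $\varrho$ by displacements of size $O(\eps)$, and $|\nabla(K*\chi_\eps)(z)|\lesssim(\eps+|z|)^{-3}$. Moreover, $\sE*\chi_\eps-\sE$ is $O(\eps)$ and has bounded support. It follows that
$$|H_\eps(x)|\lesssim\eps\log(1/\eps)(1+|x|)^{-3}.$$
In the sum over pairs in \eqref{smearing}, partners contribute $O(1/(Nr))$ and the others $O(\eps^2)$. The last two terms of \eqref{smearing} are nonpositive. Hence $\F(s_*)\lesssim1/(Nr)$. By \eqref{bounds}, we also have $s_*\K(s_*)+\D(s_*)\lesssim r^2$. Thus $\M(s_*)\lesssim1/(Nr)$, and the second inequality in \eqref{energy} yields
$$h\lesssim\frac1{Nrs_*}=\frac1{c_*(\log N)^2},$$
as claimed.
\end{proof}

\end{document}
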